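\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SG}{\boldsymbol\Sigma^0}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\conc}{{}^\frown}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{On the Borel class of the maps that detect small sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming CH, for every countable $\xi\ge2$ we construct a set of reals which
is mapped onto $2^\omega$ by a function of Borel class $\xi$, while all its
images under functions of smaller class are null-additive and have
Rothberger's property. In particular, $R$ sets cannot be recognized at any
bounded level of the Borel hierarchy.
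\end{abstract}
\maketitle

\section{Introduction}

We take up the study of Rec{\l}aw's $R$ sets from \cite{Rec94} and \cite{BJ},
and ask how much of the Borel hierarchy their definition uses.

\begin{definition}
A set $X\subseteq2^\omega$ is an \emph{$R$ set} if
$\bigcup_{x\in X}(H)_x\ne2^\omega$ whenever $H\subseteq2^\omega\times2^\omega$
is Borel and all sections $(H)_x$ are meager. A space has \emph{Rothberger's
property} if from any sequence of open covers one can choose one set from
each so that the chosen sets cover. A set $X\subseteq 2^\omega$ is
\emph{null-additive} if $X+N$ is null for every null set $N$.
\end{definition}

Bartoszy\'nski and Judah \cite[Theorem 2.3]{BJ} proved that $X$ is an $R$ set
if and only if all Borel images of $X$ have Rothberger's property. Other
notions of smallness give rise to classes of the same kind, and these classes
come with a natural stratification.

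\begin{definition}
A function is of \emph{class} $\xi$ if preimages of open sets are $\SG_\xi$
in its domain. For a family $\cP$ of subsets of $2^\omega$, let $\cP_\xi$
consist of all $X\subseteq2^\omega$ such that $f[X]\in\cP$ for every
$f:X\to2^\omega$ of class $\xi$.
\end{definition}

Thus class $1$ means continuous. If $\cP=C''$ is the family of sets with
Rothberger's property, then the $R$ sets are the members of
$\bigcap_{\xi<\omega_1}C''_\xi$.

For Hurewicz's property the stratification stops at the second level; see
\cite{BRR} and \cite{TZ}. We recall the argument.

\begin{lemma}\label{collapse}
If every class $2$ image of $X\subseteq2^\omega$ in $\omega^\omega$ is bounded
under eventual dominance, then every Borel function on $X$ is of class $2$.
\end{lemma}
\begin{proof}
Let $G=\bigcap_nU_n$, where the $U_n$ are open and decreasing, and write
$U_n=\bigcup_mC^n_m$ with $C^n_m$ clopen. Let $f(x)(n)$ be the least $m$ with
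$x\in C^n_m$, or $0$ if there is none. Then $f$ is of class $2$. If $g$ bounds
$f[X]$, then
\[
G\cap X=\Bigl\{x\in X:\forall^\infty n\ x\in\bigcup_{m\le g(n)}C^n_m\Bigr\}.
\]
So the relative $F_\sigma$ subsets of $X$ form a $\sigma$-algebra.
\end{proof}

Our main result shows that, once boundedness is not required, even very
strong smallness at the lower levels says nothing about the next one.

\begin{theorem}\label{main}
Assume CH and let $2\le\xi<\omega_1$. There is a set $X\subseteq2^\omega$
with the following properties.
\begin{enumerate}
\item There is a bijection of class $\xi$ from $X$ onto $2^\omega$.
\item If $X'\subseteq X$ and $f$ is a function of class $\eta<\xi$ from $X'$
into a Polish space, then $f[X']$ has Rothberger's property.
\item If this Polish space is $2^\omega$, then $f[X']$ is also null-additive.
\end{enumerate}
\end{theorem}

It follows that the hierarchy $\cP_\xi$ is strict at every level for the
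Rothberger and Menger properties and for the meager, null, strongly meager,
strong measure zero and null-additive sets (Theorem~\ref{strict}). It also
follows that no bound can be put on the class of $H$ in the definition of an
$R$ set (Theorem~\ref{plane}).

The closest earlier results known to us separate continuous images from Borel
ones. Rec{\l}aw \cite{Rec89} showed under MA that a $\gamma$-set can have a
Borel image containing an interval, and Scheepers and Tsaban \cite{ST}
compared covering properties for open and for Borel covers.

Several ingredients of the proof are borrowed. The tree of Section~2 is a
version of the true stage systems of Ash \cite{Ash} and Montalb\'an
\cite{Mon}. Lemma~\ref{rank} is a rank lemma of the kind proved by Steel
\cite{Steel} and Miller \cite{Mil}. The transfinite construction follows
Todor\v{c}evi\'c's use of Aronszajn trees of perfect sets in \cite{GM}, and
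the criterion for null-additivity is the easy half of Shelah's \cite{Sh}.
The main new step is Lemma~\ref{ramsey}, which gives a form of the Laver
property for true stage systems of any countable height.

\section{A tree of approximations}

Fix $\alpha\ge1$ with $\xi=1+\alpha$. The classes below $\xi$ are then
$1+\beta$ for $\beta<\alpha$. Fix finite sets
$L_0\subseteq L_1\subseteq\cdots$ with $0\in L_0$ and $\bigcup_nL_n=\alpha$.

We define by recursion a tree $P$ of finite sequences. Each $\sigma\in P$ has
a label $\lab(\sigma)\in2^{<\omega}$. Each nonempty $\sigma$ has, for every
$\gamma\le\alpha$, a \emph{$\gamma$-parent} $p_\gamma(\sigma)$, which is a
proper initial segment of $\sigma$. We write $\tau\le_\gamma\sigma$ if $\tau$
is obtained from $\sigma$ by applying $p_\gamma$ zero or more times.

\begin{definition}
The empty sequence is in $P$ and has the empty label. An \emph{instruction} is
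a triple $\pi=(\beta,\tau,b)$ with $\tau\in P$, $\beta\in L_{|\tau|}$ and
$b\in\{\emptyset,\langle0\rangle,\langle1\rangle\}$. It is \emph{available} at
$\sigma\in P$ if $\tau\le_{\beta+1}\sigma$. In that case
$\sigma\conc\pi\in P$, and
\[
\lab(\sigma\conc\pi)=\lab(\tau)\conc b,\qquad
p_\gamma(\sigma\conc\pi)=
\begin{cases}\sigma&\text{if }\gamma\le\beta,\\
\tau&\text{if }\gamma>\beta.\end{cases}
\]
\end{definition}

So $\pi$ continues $\sigma$ at the levels up to $\beta$ and returns to $\tau$
at the higher levels. Each $\le_\gamma$ is a tree order, $\le_0$ is the
initial segment order, and labels grow along $\le_\alpha$. Every node has
finitely many and at least three immediate successors. We may therefore
identify the space $[P]$ of infinite branches with $2^\omega$.

\begin{lemma}\label{orders}
Let $\delta\le\gamma\le\alpha$ and $\beta<\alpha$.
\begin{enumerate}
\item If $\sigma\le_\gamma\rho$ then $\sigma\le_\delta\rho$.
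\item If $\sigma\le_\beta\upsilon\le_\beta\rho$ and
$\sigma\le_{\beta+1}\rho$, then $\sigma\le_{\beta+1}\upsilon$.
\item If $L_{|\sigma|}\cap[\delta,\gamma)=\emptyset$ and
$\sigma\le_\delta\rho$, then $\sigma\le_\gamma\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|\rho|$. We may assume that $\sigma\ne\rho$ and
$\rho=\rho'\conc(\varepsilon,\tau,b)$. Note that
$p_\delta(\rho)=p_\gamma(\rho)$ unless $\delta\le\varepsilon<\gamma$. In that
case $p_\delta(\rho)=\rho'$ and $p_\gamma(\rho)=\tau$, and
$\tau\le_\delta\rho'$ by the inductive hypothesis.

(1) We have
$\sigma\le_\delta p_\gamma(\rho)\le_\delta p_\delta(\rho)$.

(2) By the definition of availability,
$p_{\beta+1}(\rho)\le_{\beta+1}p_\beta(\rho)$. Hence
$\sigma\le_{\beta+1}p_\beta(\rho)$. If $\upsilon\ne\rho$, apply the inductive
hypothesis to $p_\beta(\rho)$.

(3) It suffices to show that $\sigma\le_\delta p_\gamma(\rho)$. This is clear
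unless $\delta\le\varepsilon<\gamma$. Then
$\varepsilon\in L_{|\tau|}\setminus L_{|\sigma|}$, so $|\sigma|<|\tau|$. Both
nodes are $\le_\delta\rho'$, and therefore $\sigma\le_\delta\tau$.
\end{proof}

Define sets $[\sigma]_\gamma\subseteq[P]$ for $\gamma\le\alpha$ as follows.
Let $[\sigma]_0$ be the set of branches through $\sigma$, and let
\[
[\sigma]_{\beta+1}=[\sigma]_\beta\setminus
\bigcup\{[\rho]_\beta:|\rho|\ge|\sigma|,\ \sigma\not\le_{\beta+1}\rho\}.
\]
For limit $\gamma$ let $[\sigma]_\gamma=[\sigma]_\delta$, where
$\delta=\max(L_{|\sigma|}\cap\gamma)+1$. By induction,
$[\sigma]_\gamma$ is $\boldsymbol\Delta^0_{1+\gamma}$.

Let $Y$ be the set of those $x\in[P]$ whose initial segments include an
infinite $\le_\alpha$-chain.

\begin{lemma}\label{true}
Let $Z$ be such a chain for $x\in Y$. Then $x\in[\sigma]_\gamma$ if and only
if $\sigma\le_\gamma\rho$ for some (equivalently, every sufficiently long)
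$\rho\in Z$.
\end{lemma}
\begin{proof}
We use induction on $\gamma$. The case $\gamma=0$ is clear, and the limit case
follows from Lemma~\ref{orders}(1),(3).

Suppose that $x\in[\sigma]_{\beta+1}$, and take $\rho\in Z$ with
$|\rho|\ge|\sigma|$. Since $x\in[\rho]_\beta$, we get
$\sigma\le_{\beta+1}\rho$.

Conversely, suppose that $\sigma\le_{\beta+1}\rho$ for all long $\rho\in Z$.
Then $x\in[\sigma]_\beta$. If $x\in[\upsilon]_\beta$ and
$|\upsilon|\ge|\sigma|$, then $\sigma\le_\beta\upsilon\le_\beta\rho$ for long
$\rho\in Z$. By Lemma~\ref{orders}(2), $\sigma\le_{\beta+1}\upsilon$. Hence
$x\in[\sigma]_{\beta+1}$.
\end{proof}

For $x\in Y$ we can thus put
\[
\Phi(x)=\bigcup\{\lab(\sigma):x\in[\sigma]_\alpha\}\in2^{\le\omega}.
\]
On the set where its values are infinite, $\Phi$ is of class $1+\alpha=\xi$.
Every $y\in2^\omega$ is a value of $\Phi$: take the branch given by
$\sigma_{n+1}=\sigma_n\conc(0,\sigma_n,\langle y(n)\rangle)$.

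\begin{definition}
Write $\sigma\sqsubseteq\rho$ if $\sigma\le_\alpha\rho$ and
$\lab(\sigma)=\lab(\rho)$. A set $D\subseteq P$ is \emph{open} if it is closed
upwards under $\le_\alpha$, and \emph{dense} if every node has a
$\sqsubseteq$-extension in $D$. A point $x\in Y$ \emph{meets} $D$ if
$x\in[\sigma]_\alpha$ for some $\sigma\in D$. A subset of $Y$ is \emph{large}
if, for some countable family of dense open sets, it contains all points that
meet every member of the family.
\end{definition}

Dense open sets are closed under finite intersections, and large sets under
countable ones. Since $\sigma\sqsubseteq\sigma\conc(0,\sigma,\emptyset)$,
every node has arbitrarily long $\sqsubseteq$-extensions. We shall often use
the following fact:
\begin{equation}\label{return}
\text{if $\beta\in L_{|\sigma|}$ and $\sigma\le_{\beta+1}\rho$, there is
$\upsilon$ with $\sigma\sqsubseteq\upsilon$ and $\rho\le_\beta\upsilon$.}
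\end{equation}
Indeed, take $\upsilon=\rho\conc(\beta,\sigma,\emptyset)$. In other words,
information of level $\beta$ can be acquired without changing the label.

For $W\subseteq P$ let $U_\gamma(W)=Y\cap\bigcup_{\sigma\in W}[\sigma]_\gamma$.

\begin{lemma}\label{rank}
If $\gamma<\alpha$ and $E\subseteq[P]$ is $\SG_{1+\gamma}$, then for some $W$
the sets $E$ and $U_\gamma(W)$ agree on a large set.
\end{lemma}
\begin{proof}
We use induction on $\gamma$, the case $\gamma=0$ being clear. Sets of the
form $U_\gamma(W)$ are closed under unions. By Lemma~\ref{true} they include
all sets $U_\delta(W)$ with $\delta\le\gamma$. So we may assume that the
complement of $E$ is $\SG_{1+\beta}$ for some $\beta<\gamma$, and that it
agrees with $U_\beta(W')$ on a large set. Let
\[
D=\{\rho:\exists\sigma\in W'\ \sigma\le_\beta\rho\},\qquad
W=\{\sigma:\text{no }\rho\ge_{\beta+1}\sigma\text{ is in }D\}.
\]
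Both sets are open. Their union is dense: extend a given node to a node
$\sigma$ with $\beta\in L_{|\sigma|}$, and if $\sigma\notin W$ apply
\eqref{return}. By Lemma~\ref{true}, $U_\beta(W')$ and $U_{\beta+1}(W)$ are
disjoint, and every point meeting $D\cup W$ lies in one of them. Hence $E$
agrees with $U_{\beta+1}(W)$ on a large set.
\end{proof}

\begin{lemma}\label{read}
Let $\beta<\alpha$ and let $\cE$ be a countable family of $\SG_{1+\beta}$
sets. There are open sets $D_E$ $(E\in\cE)$ and $D_*$ with dense union, and a
large set $G$, such that for $x\in G$:
\begin{enumerate}
\item if $x$ meets $D_E$, then $x\in E$;
\item if $x$ meets $D_*$, then $x\notin\bigcup\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $G$ on which each $E\in\cE$ agrees with some $U_\beta(W_E)$. Let
$D_E=\{\rho:\exists\sigma\in W_E\ \sigma\le_\beta\rho\}$, and let $D_*$ consist
of the nodes with no $\le_\alpha$-extension in any $D_E$. Density follows from
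\eqref{return} as before. Both implications follow from Lemma~\ref{true}.
\end{proof}

\section{Embeddings and finite colorings}

\begin{definition}
Let $\pi=(\beta,\tau,b)$ be available at $\sigma$. A node $\upsilon$
\emph{realizes} $\pi$ at $\sigma$ if
\[
\sigma<_\beta\upsilon,\qquad\tau<_\alpha\upsilon,\qquad
\lab(\upsilon)=\lab(\tau)\conc b.
\]
Let $\Pi$ be a set of instructions. A set $S\subseteq P$ is
\emph{$\Pi$-closed} if it is open and every $\pi\in\Pi$ available at a node
$\sigma\in S$ is realized at $\sigma$ by a member of $S$.
\end{definition}

The node $\sigma\conc\pi$ realizes $\pi$ at $\sigma$, and any
$\sqsubseteq$-extension of a realization is again one. Unions of $\Pi$-closed
sets are $\Pi$-closed.

Let $C(0)=1$ and $C(n+1)=C(n)+C(n)^2$. The point of the next lemma is that its
bound does not depend on the number of colors.

\begin{lemma}\label{ramsey}
Let $\Pi$ be a set of $n$ instructions, and let $\langle D_k:k\in K\rangle$ be
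finitely many open sets with dense union. Then every node has a
$\sqsubseteq$-extension in a $\Pi$-closed set which is covered by at most
$C(n)$ of the sets $D_k$.
\end{lemma}
\begin{proof}
For $n=0$ one of the sets $D_k$ will do. Suppose that the lemma holds for $n$,
and let $|\Pi|=n+1$. Choose $\pi=(\beta,\tau,b)\in\Pi$ with $(\beta,|\tau|)$
lexicographically least. Put $\Pi'=\Pi\setminus\{\pi\}$, and let
\[
T=\{\sigma:\tau\le_{\beta+1}\sigma\}
\]
be the open set of nodes at which $\pi$ is available. We claim that
\begin{equation}\label{keep}
\text{if $\sigma\in T$ and $\upsilon$ realizes a member of $\Pi$ at $\sigma$,
then $\upsilon\in T$ and $\sigma\le_\beta\upsilon$.}
\end{equation}
Let this member be $(\beta',\tau',b')$. Since $\beta\le\beta'$, we have
$\sigma\le_\beta\upsilon$. If $\beta<\beta'$, then
$\tau\le_{\beta+1}\sigma\le_{\beta+1}\upsilon$. If $\beta=\beta'$, then $\tau$
and $\tau'$ are both $\le_{\beta+1}\sigma$ and $|\tau|\le|\tau'|$. So
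$\tau\le_{\beta+1}\tau'\le_\alpha\upsilon$. This proves \eqref{keep}.

Below, $A$ ranges over the subsets of $K$ of size at most $C(n)$. Let $S_A$ be
the largest $\Pi'$-closed subset of $\bigcup_{k\in A}D_k$. By the inductive
hypothesis, $\bigcup_AS_A$ is dense. Hence for $\sigma\in T$ the finite set
\[
\mathcal A(\sigma)=\{A:\pi\text{ is realized at $\sigma$ by a member of }S_A\}
\]
is nonempty. It decreases as $\sigma$ increases in $(T,\le_\beta)$. Let
\begin{align*}
T_A&=\{\rho\in T:A\in\mathcal A(\rho')\text{ for all }\rho'\in T
\text{ with }\rho\le_\beta\rho'\},\\
S^*_A&=S_A\cap T_A.
\end{align*}
The set $T_A$ is closed upwards in $(T,\le_\beta)$. By \eqref{keep}, $S^*_A$
is therefore $\Pi$-closed: for members of $\Pi'$ use the closure of $S_A$, and
for $\pi$ use the definition of $T_A$.

For $\sigma\in T$ let
\[
\mathcal B(\sigma)=\{A:\pi\text{ is realized at $\sigma$ by a member of }S^*_A\}.
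\]
This set also decreases along $\le_\beta$, and it is nonempty. To see this,
choose $\rho\in T$ with $\sigma\le_\beta\rho$ and $|\mathcal A(\rho)|$ least,
and take $A\in\mathcal A(\rho)$. Then $\rho\in T_A$. A member of $S_A$
realizing $\pi$ at $\rho$ lies in $S_A^*$ by \eqref{keep}, and it realizes
$\pi$ at $\sigma$ as well.

We now pass to a finer coloring. Define open sets
\[
D_{k,A}=\{\sigma\in D_k:A\in\mathcal B(\rho)\text{ for all }\rho\in T
\text{ with }\sigma\le_\alpha\rho\}.
\]
Their union is dense. Indeed, any node has a $\sqsubseteq$-extension $\sigma$
which lies in some $D_k$ and satisfies $\beta\in L_{|\sigma|}$. If $\sigma$
has no $\le_\alpha$-extension in $T$, then $\sigma\in D_{k,A}$ for every $A$.
Otherwise choose such an extension $\rho$ with $|\mathcal B(\rho)|$ least. By
\eqref{return} there is $\upsilon\sqsupseteq\sigma$ with
$\rho\le_\beta\upsilon$. If $\rho'\in T$ and $\upsilon\le_\alpha\rho'$, then
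$\sigma\le_\alpha\rho'$ and $\rho\le_\beta\rho'$, so
$\mathcal B(\rho')=\mathcal B(\rho)$. Thus $\upsilon\in D_{k,A}$ for any
$A\in\mathcal B(\rho)$.

Apply the inductive hypothesis again, to $\Pi'$ and the sets $D_{k,A}$. Any
given node has a $\sqsubseteq$-extension in a $\Pi'$-closed set
$S\subseteq\bigcup_{i<C(n)}D_{k_i,A_i}$. If $\sigma\in S\cap T$, then some
$A_i$ is in $\mathcal B(\sigma)$, so $\pi$ is realized at $\sigma$ in
$S^*_{A_i}$. Hence $S\cup\bigcup_{i<C(n)}S^*_{A_i}$ is $\Pi$-closed. It is
covered by at most $C(n)+C(n)^2$ of the sets $D_k$.
\end{proof}

\begin{definition}
An \emph{embedding} is a map $h:P\to P$ which preserves labels and each of the
strict orders $<_\gamma$, $\gamma\le\alpha$. It is an \emph{$n$-embedding} if
it fixes all nodes of length at most $n$. Write $h'\preceq_nh$ if
$h'=h\circ g$ for some $n$-embedding $g$.
\end{definition}

An embedding $h$ induces the continuous map
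$\hat h(x)=\bigcup_mh(x{\restriction}m)$ on $[P]$. By Lemma~\ref{true},
$\hat h[Y]\subseteq Y$ and $\Phi\circ\hat h=\Phi$ on $Y$. Put $Y_h=\hat h[Y]$.
Then $\Phi[Y_h]\supseteq2^\omega$. The relations $\preceq_n$ are transitive,
and $h'\preceq_nh$ implies $Y_{h'}\subseteq Y_h$.

\begin{lemma}\label{fusion}
If $h_{m+1}\preceq_mh_m$ for all $m\ge n$, then there is $h$ with
$h\preceq_mh_m$ for all $m\ge n$.
\end{lemma}
\begin{proof}
Write $h_{m+1}=h_m\circ g_m$, where $g_m$ is an $m$-embedding. On each node
the compositions $g_m\circ g_{m+1}\circ\dots\circ g_l$ are eventually constant
in $l$. Their limit $g^m$ is an $m$-embedding, and $g^m=g_m\circ g^{m+1}$. So
$h=h_m\circ g^m$ does not depend on $m$.
\end{proof}

Let $\Pi_n$ be the finite set of instructions $(\beta,\tau,b)$ with
$|\tau|\le n$.

\begin{lemma}\label{build}
Let $G$ be large, and let $S$ be a $\Pi_n$-closed set which contains a
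$\sqsubseteq$-extension of every node of length $n+1$. Then there is an
$n$-embedding $g$ such that $Y_g\subseteq G$ and every point of $Y_g$ meets
$S$.
\end{lemma}
\begin{proof}
Take dense open sets $D_0\supseteq D_1\supseteq\cdots$ such that every point
meeting all of them is in $G$. Let $g$ fix the nodes of length at most $n$.
For longer nodes $\sigma'=\sigma\conc(\beta,\tau,b)$ we choose, by recursion,
\[
g(\sigma')\in S\cap D_{|\sigma'|}
\quad\text{realizing $(\beta,g(\tau),b)$ at $g(\sigma)$.}
\]
Such a choice preserves the label and gives
$g(p_\gamma(\sigma'))<_\gamma g(\sigma')$ for all $\gamma$. So $g$ is an
embedding on the nodes treated so far. In particular $|g(\tau)|\ge|\tau|$, and
$(\beta,g(\tau),b)$ is an instruction available at $g(\sigma)$.

It suffices to find a realization in $S$, since we can then
$\sqsubseteq$-extend it into $D_{|\sigma'|}$. If $|\sigma|=n$, take a
$\sqsubseteq$-extension of $\sigma'$ in $S$. If $|\sigma|>n\ge|\tau|$, use
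that $g(\sigma)\in S$ and that $S$ is $\Pi_n$-closed. If $|\tau|>n$, then
$g(\tau)\in S$, so every realization lies in the open set $S$.

Finally, if $Z$ is an infinite $\le_\alpha$-chain for $x$, then $g[Z]$ is one
for $\hat g(x)$. Hence $\hat g(x)$ meets $S$ and every $D_m$.
\end{proof}

Let $k_n$ be $C(|\Pi_n|)$ times the number of nodes of length $n+1$.

\begin{lemma}\label{step}
Let $h$ be an embedding, $n\in\omega$ and $\beta<\alpha$.
\begin{enumerate}
\item Let $a\subseteq\omega$ be infinite, and let $\cE_m$ $(m\in a)$ be
nonempty countable families of $\SG_{1+\beta}$ sets. There are
$h'\preceq_nh$ and $E_m\in\cE_m$ such that
\[
Y_{h'}\cap\bigcap_{m\in a}\bigcup\cE_m\subseteq\bigcup_{m\in a}E_m.
\]
\item Let $\cE$ be a finite family of $\SG_{1+\beta}$ sets. There are
$h'\preceq_nh$ and $\cF\subseteq\cE$ with $|\cF|\le k_n$ such that
$Y_{h'}\cap\bigcup\cE\subseteq\bigcup\cF$.
\end{enumerate}
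\end{lemma}
\begin{proof}
Preimages under $\hat h$ of $\SG_{1+\beta}$ sets are $\SG_{1+\beta}$, so we
may assume that $h$ is the identity.

(1) Let $D^m_E$, $D^m_*$ and $G_m$ be given by Lemma~\ref{read} for $\cE_m$.
Enumerate $P$ as $\{\sigma_m:m\in a\}$. Choose $E_m\in\cE_m$ so that
$\sigma_m$ has a $\sqsubseteq$-extension in $D^m_{E_m}\cup D^m_*$. Then
$D=\bigcup_m(D^m_{E_m}\cup D^m_*)$ is dense and open. Apply Lemma~\ref{build}
with $S=P$ to the large set of those points of $\bigcap_mG_m$ that meet $D$.
Each such point lies in some $E_m$ or outside some $\bigcup\cE_m$.

(2) Take $D_E$, $D_*$ and $G$ from Lemma~\ref{read}. Apply Lemma~\ref{ramsey}
to $\Pi_n$ and to each node of length $n+1$, and let $S$ be the union of the
resulting sets. It is $\Pi_n$-closed and is covered by at most $k_n$ of the
sets $D_E$, $D_*$. Let $\cF$ consist of those $E$ for which $D_E$ is used, and
let $h'$ be given by Lemma~\ref{build}.
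\end{proof}

\section{$R$ sets and the Borel hierarchy}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w(m)=(m+1)(k_m+1)$. Call a \emph{task} a sequence
$\langle\cE_m:m\in\omega\rangle$ of nonempty countable families of
$\SG_{1+\beta}$ subsets of $[P]$, for some $\beta<\alpha$. We construct $X$ so
that for every task:
\begin{itemize}
\item[(a)] there are $E_m\in\cE_m$ with
$X\cap\bigcap_m\bigcup\cE_m\subseteq\bigcup_mE_m$;
\item[(b)] if all $\cE_m$ are finite, there are $\cF_m\subseteq\cE_m$ with
$|\cF_m|\le w(m)$ such that
\[
\forall x\in X\ \forall^\infty m\quad
\bigl(x\in\textstyle\bigcup\cE_m\ \to\ x\in\bigcup\cF_m\bigr).
\]
\end{itemize}

Using CH, list all tasks in order type $\omega_1$ and write
$2^\omega=\{y_\nu:\nu<\omega_1\}$ without repetitions. We define nonempty
countable sets of embeddings $\cH_\nu$ for $\nu<\omega_1$. Putting
$Y^\nu=\bigcup_{h\in\cH_\nu}Y_h$, we require for $\mu<\nu$ that
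$Y^\nu\subseteq Y^\mu$ and
\begin{equation}\label{tree}
\forall h\in\cH_\mu\ \forall n\ \exists h'\in\cH_\nu\quad h'\preceq_nh.
\end{equation}

Let $\cH_0$ contain just the identity. Suppose that $\nu$ is a limit, and let
$\mu<\nu$, $h\in\cH_\mu$ and $n$ be given. Choose
$\mu=\mu_n<\mu_{n+1}<\cdots$ cofinal in $\nu$. By \eqref{tree} there are
$h_m\in\cH_{\mu_m}$ with $h_n=h$ and $h_{m+1}\preceq_mh_m$. Let $\cH_\nu$
consist of one embedding given by Lemma~\ref{fusion} for each triple
$(\mu,h,n)$. Both requirements are preserved.

To define $\cH_{\nu+1}$, let $\langle\cE_m:m\in\omega\rangle$ be the $\nu$-th
task. Enumerate $\cH_\nu\times\omega$ as $\{(h_j,n_j):j\in\omega\}$, and split
$\omega$ into infinite sets $a_*,a_0,a_1,\dots$. For each $j$,
Lemma~\ref{step}(1) gives $h'_j\preceq_{n_j}h_j$ and $E_m\in\cE_m$ for
$m\in a_j$ such that
\[
Y_{h'_j}\cap\bigcap_m\bigcup\cE_m\subseteq\bigcup_{m\in a_j}E_m.
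\]
If some $\cE_m$ is infinite, let $h''_j=h_j'$. Otherwise start from $h'_j$ and
apply Lemma~\ref{step}(2) successively for $m\ge\max(j,n_j)$, with $n=m$ and
$\cE=\cE_m$. Lemma~\ref{fusion} then gives $h''_j\preceq_{n_j}h'_j$ and
families $\cF_{j,m}\subseteq\cE_m$ of size at most $k_m$ such that
\[
Y_{h''_j}\cap\bigcup\cE_m\subseteq\bigcup\cF_{j,m}
\qquad\text{for }m\ge\max(j,n_j).
\]
Put $\cH_{\nu+1}=\{h''_j:j\in\omega\}$. This completes the recursion.

Choose $x_\nu\in Y^\nu$ with $\Phi(x_\nu)=y_\nu$, and let
$X=\{x_\nu:\nu<\omega_1\}$. Then $\Phi{\restriction}X$ is a bijection of class
$\xi$ onto $2^\omega$, which proves (1).

Consider again the $\nu$-th task. All points of $X$ lie in $Y^{\nu+1}$, except
for countably many points $z_0,z_1,\dots$. The sets $E_m$ for $m\in a_*$ are
still free, and we use them to cover those $z_i$ that lie in
$\bigcap_m\bigcup\cE_m$. This gives (a). For (b), let $\cF_m$ be the union of
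the families $\cF_{j,m}$ defined for $j\le m$. Add to it, for each $i\le m$, a
member of $\cE_m$ containing $z_i$ if there is one. Then $|\cF_m|\le w(m)$ and
(b) holds.

Now let $X'\subseteq X$, and let $f$ be a function of class $1+\beta$ on $X'$,
where $\beta<\alpha$. Given a sequence of open covers of $f[X']$, pass to
countable subcovers and take preimages. These are traces on $X'$ of
$\SG_{1+\beta}$ sets, so (a) yields (2).

For (3), let $N\subseteq2^\omega$ be null. There are clopen sets with summable
measures such that every point of $N$ lies in infinitely many of them.
Discarding finitely many and grouping the rest into finite blocks, we get
clopen sets $B_m$ of measure at most $2^{-m}/w(m)$ with
$N\subseteq\bigcap_l\bigcup_{m\ge l}B_m$. Let $B_m$ depend only on the first
$l_m$ coordinates. Apply (b) to $\SG_{1+\beta}$ sets whose traces on $X'$ are
the sets $f^{-1}([s])$, $s\in2^{l_m}$. We obtain $S_m\subseteq2^{l_m}$ with
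$|S_m|\le w(m)$ such that
\[
\forall x\in X'\ \forall^\infty m\quad f(x){\restriction}l_m\in S_m.
\]
The set $B'_m=\bigcup_{s\in S_m}([s]+B_m)$ has measure at most $2^{-m}$. Since
$f[X']+N\subseteq\bigcap_l\bigcup_{m\ge l}B'_m$, this set is null.
\end{proof}

We turn to the consequences.

\begin{theorem}\label{strict}
Assume CH. Let $\cP$ be a family of subsets of $2^\omega$ which contains every
null-additive set with Rothberger's property and omits at least one set. Then
\[
\cP_\xi\subsetneq\bigcap_{1\le\eta<\xi}\cP_\eta
\qquad\text{for all }2\le\xi<\omega_1.
\]
\end{theorem}
\begin{proof}
Take $Z\notin\cP$, and let $X'$ be the preimage of $Z$ under the bijection in
Theorem~\ref{main}. Then $X'\in\cP_\eta$ for all $\eta<\xi$, but
$X'\notin\cP_\xi$.
\end{proof}

Null-additive sets are null and strongly meager by definition, and they are
meager-additive, hence meager, by \cite{Sh}. Rothberger's property implies
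Menger's property and strong measure zero. So Theorem~\ref{strict} applies to
all the families listed in the introduction. In contrast, if all members of
$\cP$ have Hurewicz's property, then $\cP_\xi=\cP_2$ for all $\xi\ge2$ by
Lemma~\ref{collapse}.

\begin{theorem}\label{plane}
Assume CH and let $1\le\zeta<\omega_1$. There is a set $X$ which is not an $R$
set, although $\bigcup_{x\in X}(H)_x\ne2^\omega$ for every $\SG_\zeta$ set
$H\subseteq2^\omega\times2^\omega$ with meager sections.
\end{theorem}
\begin{proof}
We use two known results. By Fremlin's lemma \cite[Lemma 1.3]{BJ}, a Borel set
with meager sections is covered by countably many Borel sets with closed
nowhere dense sections. By Pawlikowski's theorem \cite{Paw}, in a space with
Rothberger's property the first player has no winning strategy in the
following game. In each round he plays an open cover and the second player
picks one of its members; the second player wins if her choices cover the
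space.

Let $U\subseteq(2^\omega)^3$ be a $\SG_\zeta$ set universal for the
$\SG_\zeta$ subsets of the plane. The set $B$ of pairs $(u,x)$ such that
$(U)_{u,x}$ is meager is Borel \cite[16.1]{Kec}. Apply Fremlin's lemma to
$U\cap(B\times2^\omega)$. We get closed nowhere dense sets $K_i(u,x)$ with
\[
(U)_{u,x}\subseteq\bigcup_iK_i(u,x)\qquad\text{for }(u,x)\in B.
\]
The map $(u,x)\mapsto\langle K_i(u,x):i\in\omega\rangle$ into
$K(2^\omega)^\omega$ is Borel \cite[28.8]{Kec}, say of class $\eta$. Let $X$ be
given by Theorem~\ref{main} for $\xi=\eta+1$. As $2^\omega$ is a Borel image
of $X$, it is not an $R$ set.

Suppose that $H=(U)_u$ has meager sections. The space
\[
Z=\{\langle K_i(u,x):i\in\omega\rangle:x\in X\}
\]
has Rothberger's property, and therefore so does $Z\times\omega$. For
$t\in2^{<\omega}$ let
\[
V_t=\{(\bar K,i)\in Z\times\omega:K_i\cap[t]=\emptyset\}.
\]
For each $s$, the sets $V_t$ with $t\supsetneq s$ form an open cover. Let the
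first player start with the cover for $s=\emptyset$ and answer a choice $V_t$
with the cover for $s=t$. He loses some play $V_{t_0},V_{t_1},\dots$. The
point $\bigcup_nt_n$ then avoids every $K_i(u,x)$ with $x\in X$, so it is not
in $\bigcup_{x\in X}(H)_x$.
\end{proof}

\medskip
\noindent{\bf Remarks and questions}

(1) Some hypothesis beyond ZFC is needed. Under the Borel conjecture, which is
consistent by \cite{Lav}, every $C''_\xi$ is the family of countable sets. Can
the sequence $\langle C''_\xi:1\le\xi<\omega_1\rangle$ consistently become
constant exactly at a prescribed ordinal greater than $1$?

(2) Theorem~\ref{main} covers null-additive and strongly meager images, but we
have not proved the analogue of Theorem~\ref{plane} for sets $H$ with null
sections. Is it true under CH?

(3) The results here concern the structure of the class of $R$ sets. They do
not settle the questions on the cofinality of $\mathsf{cov}(\mathcal M)$ and
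on additivity numbers raised at the end of \cite{BJ}.

\end{document}
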